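\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DCD}{\textsc{Dominated Cluster Deletion}\xspace}
\newcommand{\EDDC}{\textsc{Elimination Distance to Dominated Clusters}\xspace}
\newcommand{\PD}{\textsc{Partial Domination}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\mrg}{\mathsf{mrg}}
\newcommand{\cone}{\mathsf{cone}}
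\newcommand{\cmp}{\mathsf{comp}}
\newcommand{\capa}{\mathsf{cap}}

\title{Dominated Clusters at the Cost of Partial Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \DCD one has to delete at most $k$ vertices from an $n$-vertex graph so that every remaining component has a dominating set of size at most $d$. In \EDDC the same goal must be reached in $k$ rounds, each deleting at most one vertex per component. Schirrmacher, Siebertz and Vigny [MFCS 2025] solved both problems in time $f(k,d)\cdot n^{\Oh(d)}$, and in time $f(k,d,\ell)\cdot n^{\Oh(1)}$ on graphs of semi-ladder index $\ell$, for an unspecified computable function $f$.

We solve the first problem in time $(d+2)^{\Oh(k)}\cdot n^{d+\Oh(1)}$ and the second in time $2^{\Oh(k^2)}\cdot n^{d+\Oh(1)}$. For every fixed $d\ge1$, the single-exponential dependence on $k$ in the first bound is optimal unless $\mathsf{FPT}=\mathsf{W}[1]$. The second bound matches the best known dependence for treedepth, which is the case $d=0$. On graphs of semi-ladder index $\ell$, the factor $n^d$ can be replaced by $(d+2)^{\Oh(\ell d)}$.

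The algorithms are reductions to \PD on induced subgraphs. Hence both problems are fixed-parameter tractable on every hereditary class on which \PD is, for example on weakly closed graphs. If vertices may be declared undeletable, the converse holds as well.
\end{abstract}

\section{Introduction}

A graph outside a well-understood class can often still be handled if a few vertex deletions bring it into the class. This is one form of \emph{distance from triviality}~\cite{GHN04}. Bentert et al.~\cite{BFG24} studied the distance to graphs whose components have small dominating sets. Their problem \DCD asks for at most $k$ vertices of a graph $G$ after whose deletion every component can be dominated by $d$ of its own vertices. It contains \textsc{Dominating Set} as the case $k=0$. They gave a non-uniform algorithm with running time $f(k,d)\cdot n^{\Oh(d)}$, and an algorithm with running time $2^{\Oh(k\log k)}\cdot nm$ for $d=1$, where $n$ and $m$ count vertices and edges.

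\emph{Elimination distance}, due to Bulian and Dawar~\cite{BD16}, counts rounds instead of vertices. In each round, one vertex may be deleted from every component. Schirrmacher, Siebertz and Vigny~\cite{SSV25} introduced the corresponding problem \EDDC, whose case $d=0$ is \textsc{Treedepth}. Their main theorems give uniform algorithms for both problems with running times $f(k,d)\cdot n^{\Oh(d)}$ and $f(k,d,\ell)\cdot n^{\Oh(1)}$, where $\ell$ is the semi-ladder index of $G$. The function $f$ is not made explicit, and the bound on their dynamic programming tables is doubly exponential in $k$. Their method extends to other graph classes under two conditions. An annotated partial domination problem must be tractable on the class, and it must remain tractable on auxiliary \emph{bag graphs}, which need not be subgraphs of the input. The hardness of \textsc{Treedepth} on planar and bounded-degree graphs, conjectured in~\cite{SSV25}, has since been proved under Turing reductions by K\"uhn~\cite{Kuhn26}. We know of no later improvement of the algorithms.

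\medskip
We improve both main theorems of~\cite{SSV25}, in running time and in scope. All our algorithms are uniform and deterministic. We write $\|G\|=n+m$.

\begin{theorem}\label{thm:dcd}
\DCD can be solved in time $(d+2)^{\Oh(k)}\cdot n^{d+\Oh(1)}$ and in time $(d+2)^{\Oh(k+\ell d)}\cdot\|G\|\log n$, where $\ell$ is the semi-ladder index of $G$. For $d=1$ it can be solved in time $2^{\Oh(k)}\cdot\|G\|\log n$ on all graphs.
\end{theorem}

\begin{theorem}\label{thm:eddc}
\EDDC can be solved in time $2^{\Oh(k^2)}\cdot n^{d+\Oh(1)}$ and in time $2^{\Oh(k^2)}\cdot(d+2)^{\Oh(\ell d)}\cdot n^{\Oh(1)}$.
\end{theorem}

All hidden constants are absolute. Up to a polynomial factor, the first bound of Theorem~\ref{thm:eddc} is the product of the best dependence on $k$ known for \textsc{Treedepth}~\cite{RRSS14} and the cost of trying all sets of $d$ vertices.

Both theorems come from reductions to \PD, which asks for at most $d$ vertices that dominate all but at most $k$ vertices. The reductions only query induced subgraphs of the input, so no condition on bag graphs is needed. Each of the three problems also has a version with \emph{forbidden vertices}, which may not be deleted or left undominated. Throughout, solving a problem includes producing a solution together with its dominating sets.

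\begin{theorem}\label{thm:classes}
Let $\Cc$ be a hereditary graph class, and take $k+d$ as the parameter.
\begin{enumerate}[label=(\alph*)]
\item If \PD is FPT on $\Cc$, then so is \DCD. If \DCD is FPT on $\Cc$, then so is \EDDC.
\item With forbidden vertices, either all three problems are FPT on $\Cc$ or none is.
\item If $\Cc$ is closed under adding true twins, then the equivalence in (b) also holds without forbidden vertices.
\end{enumerate}
\end{theorem}

In particular, both problems are tractable on weakly closed graphs, and more generally on the classes recently identified for \textsc{Dominating Set} by Cheng, Mock and Rossmanith~\cite{CMR26}. These strictly generalize semi-ladder-free classes; see Corollary~\ref{cor:comatching}. Agrawal et al.~\cite{AKL22} showed that deletion and elimination distance are FPT-equivalent for a wide range of hereditary \emph{target} classes. Their result does not apply here, since deleting a vertex can increase the domination number.

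Finally, Theorem~\ref{thm:dcd} has the right dependence on $k$. Refutations of the Exponential Time Hypothesis have recently been announced (see~\cite{KPS26}), so we use only the assumption $\mathsf{FPT}\ne\mathsf{W}[1]$.

\begin{theorem}\label{thm:lower}
Fix $d\ge1$, and let $s$ be a computable, non-decreasing, unbounded function. If \DCD with this value of $d$ can be solved in time $2^{k/s(k)}\cdot n^{\Oh(1)}$, then $\mathsf{FPT}=\mathsf{W}[1]$.
\end{theorem}

\subsection{Techniques}

A component $C$ left by a solution has at most $k$ neighbors and a connected dominating set of size at most $3d$. Random separation~\cite{CCC06,CCH16} colors the neighbors red and keeps the dominating set uncolored. An uncolored component $Z$ then satisfies $C\subseteq N[Z]\subseteq N[C]$. Every edge leaving $N[Z]$ has an end in $N(C)$, so branching as for \textsc{Vertex Cover} yields a set $Y\supseteq C$ with $N[Y]=N[C]$. We call $Y$ an \emph{envelope} of $C$. The vertices of $Y\setminus C$ separate $C$ from nothing, and they can be exchanged for any optimal solution inside $Y$.

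The boundary of an envelope plays the role of the \emph{skeleton} of~\cite{SSV25}. We find it in arbitrary graphs rather than in unbreakable ones, and without computing any dominating set. Connected sets with few neighbors have also been studied as \emph{secluded} subgraphs~\cite{GHLM20,JKW25}. For \DCD, envelopes give a plain branching algorithm.

For \EDDC, we solve every candidate envelope in advance. This gives a short list of clusters, each with a fixed dominating set, such that some solution uses only clusters from the list. Like~\cite{SSV25}, we then run a dynamic program on a tree decomposition with unbreakable bags. We use the decomposition of Cygan et al.~\cite{CKL21}, whose adhesions have size at most $k$. All but $\Oh(k)$ vertices of a bag lie in one cluster, which we can look up in the list. Thus the dynamic program never has to solve a domination problem. Its states are partial elimination trees in the style of Reidl et al.~\cite{RRSS14}, extended by counters for dominators. They do not record which listed clusters are used, which keeps their number at $2^{\Oh(k^2)}(d+2)^{\Oh(k)}$.

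\medskip\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and tools, and Section~\ref{sec:pd} collects algorithms for \PD. Sections~\ref{sec:dcd} and~\ref{sec:eddc} prove Theorems~\ref{thm:dcd} and~\ref{thm:eddc}. Section~\ref{sec:hard} completes Theorem~\ref{thm:classes} and proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs.} Graphs are finite and simple. For a vertex set $X$, the set $N[X]$ consists of $X$ and all its neighbors, and $N(X)=N[X]\setminus X$. A subscript indicates the graph when necessary. A set $D$ \emph{dominates} $W$ if $W\subseteq N[D]$. We identify components with their vertex sets. A \emph{cluster} is a non-empty set $C$ such that $G[C]$ is connected and has a dominating set of size at most $d$. A class is \emph{hereditary} if it is closed under induced subgraphs. Two vertices are \emph{true twins} if they have the same closed neighborhood.

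\medskip\noindent\textbf{The three problems.} An instance is a tuple $(G,F,k,d)$, where $F\subseteq V(G)$ is the set of forbidden vertices. The plain problems have $F=\emptyset$. An induced subgraph $G[A]$ inherits the set $F\cap A$.
\begin{itemize}
\item \PD asks for a set $D$ with $|D|\le d$ such that $V(G)\setminus N[D]$ has size at most $k$ and avoids $F$.
\item \DCD asks for a set $S\subseteq V(G)\setminus F$ with $|S|\le k$ such that every component of $G-S$ is a cluster.
\item \EDDC asks for a witness that $G$ has \emph{elimination distance at most $k$}. This means that for every component $C$ of $G$, either $C$ is a cluster, or $k\ge1$ and $G[C]-v$ has elimination distance at most $k-1$ for some $v\in C\setminus F$.
\end{itemize}
For $k=0$, the last two problems are solved by one call to \PD per component. We therefore assume $k\ge1$ for the input instance. In asymptotic bounds we also assume $\ell\ge1$ and $n\ge2$.

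\medskip\noindent\textbf{Semi-ladders.} Distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$ form a \emph{semi-ladder} of order $t$ if $a_ib_j$ is an edge whenever $i>j$, and no $a_ib_i$ is an edge. The \emph{semi-ladder index} is the largest order of a semi-ladder. It does not grow when passing to induced subgraphs.

\medskip\noindent\textbf{Tree decompositions.} We use the notation of~\cite{SSV25} for a rooted tree decomposition $(T,\bag)$. The adhesion $\adh(x)$ is the intersection of $\bag(x)$ with the parent's bag, and is empty at the root. The set $\cone(x)$ is the union of the bags in the subtree of $x$. Further, $\mrg(x)=\bag(x)\setminus\adh(x)$ and $\cmp(x)=\cone(x)\setminus\adh(x)$. We have $N(\cmp(x))\subseteq\adh(x)$, and $\cmp(x)$ is the disjoint union of $\mrg(x)$ and the sets $\cmp(y)$ for the children $y$ of $x$.

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$. A set $\beta$ is \emph{$(k,k)$-unbreakable} if every separation of order at most $k$ satisfies $|A\cap\beta|\le k$ or $|B\cap\beta|\le k$.

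\begin{theorem}[Cygan et al.~\cite{CKL21}]\label{thm:decomp}
Given $G$ and $k\ge1$, one can compute in time $2^{\Oh(k\log k)}n^{\Oh(1)}$ a rooted tree decomposition of $G$ in which every adhesion has size at most $k$ and every bag is $(k,k)$-unbreakable in $G$.
\end{theorem}

\noindent\textbf{Connected domination.} The following fact goes back to Duchet and Meyniel~\cite{DM82}.

\begin{lemma}\label{lem:cds}
Given a connected graph $H$, a dominating set $D$ and a vertex $v$, one can find in polynomial time a connected dominating set $X$ of $H$ with $v\in X$ and $|X|\le3|D|$.
\end{lemma}
\begin{proof}
Start with $v$ and a vertex of $D\cap N[v]$. While $X$ is not dominating, take a vertex $w$ at distance two from $X$. Add $w$, a neighbor of $w$ in $N(X)$, and a vertex of $D\cap N[w]$. The last of these was not in $X$, so each step adds at most three vertices, including a new vertex of $D$.
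\end{proof}

\noindent\textbf{Separating families.} The next lemma derandomizes random separation. Such families are known as cover-free families, and sharper bounds are available~\cite{BG17}. We include a short proof of the bound we need, based on the hash functions of~\cite{FKS84}.

\begin{lemma}\label{lem:sep}
Let $k\ge1$, $c\ge2$ and $|V|=n$. In time $c^{\Oh(k)}n\log n$ one can compute a family $\Rr$ of $c^{\Oh(k)}\log n$ subsets of $V$ with the following property. For all disjoint $S,X\subseteq V$ with $|S|\le k$ and $|X|\le ck$, some $R\in\Rr$ contains $S$ and avoids $X$.
\end{lemma}
\begin{proof}
Let $t=(c+1)k$. In time $t^{\Oh(1)}n\log n$ one can construct $t^{\Oh(1)}\log n$ maps $V\to\{0,\dots,t^2-1\}$ such that every set of size at most $t$ is mapped injectively by one of them~\cite{NSS95}; see also~\cite[Section~5.6]{CFK15}. By taking preimages, it suffices to find a family of size $c^{\Oh(k)}$ for $V=\{0,\dots,t^2-1\}$.

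Take a prime $p$ with $t^2\le p\le2t^2$, let $q=4ck$, and put $h_a(x)=(ax\bmod p)\bmod q$ for $1\le a<p$. Let $x\ne y$. If $h_a(x)=h_a(y)$, then $a(x-y)$ is congruent modulo $p$ to a non-zero multiple of $q$ of absolute value less than $p$. This holds for at most a $2/q$ fraction of all $a$. Hence, for a random $a$, each $x\in S$ has $h_a(x)\notin h_a(X)$ with probability at least $1/2$.

So for every subset of $S$, some $a$ achieves this for at least half of its elements. Repeating this $r=\lfloor\log_2k\rfloor+1$ times gives a partition $S=S_0\cup\dots\cup S_{r-1}$ and numbers $a_i$ with $|S_i|\le k/2^i$ and $h_{a_i}(S_i)\cap h_{a_i}(X)=\emptyset$. We let $\Rr$ consist of all sets $\bigcup_{i<r}h_{a_i}^{-1}(I_i)$, over all choices of the $a_i$ and of sets $I_i\subseteq\{0,\dots,q-1\}$ with $|I_i|\le k/2^i$. The choice $I_i=h_{a_i}(S_i)$ gives the required set, and
\[
|\Rr|\le p^r\prod_{i<r}(4ec\,2^i)^{k/2^i}\le p^r(8ec)^{2k}=c^{\Oh(k)}.\qedhere
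\]
\end{proof}

From now on, $\Rr$ is this family for $V=V(G)$ and $c=3d+2$. Thus $|\Rr|=(d+2)^{\Oh(k)}\log n$.

\section{Partial domination}\label{sec:pd}

On a graph with more than $d$ vertices, \PD is solved by testing all $\binom nd\le n^d/d!$ sets of size $d$. For $d=1$ it takes linear time, as we only need a vertex of maximum degree among those that dominate $F$. The next two lemmas adapt known algorithms for \textsc{Dominating Set}. The first follows Fabia\'nski et al.~\cite{FPST19} and Guillemot~\cite{Gui23}.

\begin{lemma}\label{lem:pd-ladder}
On graphs of semi-ladder index at most $\ell$, \PD can be solved in time $(d+2)^{\Oh(k+\ell d)}\cdot\|G\|$.
\end{lemma}
\begin{proof}
We may assume that $d\ge1$ and that $G$ is not empty. Maintain a set $U$ and lists $B_1,\dots,B_d$, all initially empty. For each $i$, find a vertex $u_i$ with $B_i\subseteq N[u_i]$, and abandon the branch if there is none. If $\{u_1,\dots,u_d\}$ dominates $V(G)\setminus U$, return it. Otherwise pick an undominated vertex $b\notin U$ and branch. Either append $b$ to one of the $d$ lists or, if $b\notin F$ and $|U|<k$, add it to $U$. Every returned set is a solution. Conversely, given a solution $\{u_1^*,\dots,u_d^*\}$, we can always keep $B_i\subseteq N[u_i^*]$ and put only vertices that it does not dominate into $U$. So a solution is found if one exists.

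Suppose that a list has become $b_1,\dots,b_t$, and let $a_j$ be the vertex chosen for this list when $b_j$ was appended. Then $b_j\notin N[a_j]$, and $b_j\in N[a_i]$ for $i>j$. Hence the $a_j$ are distinct, and so are the $b_j$. Join two indices $i,j$ if $a_i=b_j$ or $a_j=b_i$. This graph has maximum degree two, so it has an independent set of size at least $t/3$. That set indexes a semi-ladder, whence $t\le3\ell$.

A branch therefore makes at most $k$ additions to $U$ and at most $3\ell d$ additions to lists. By induction on these two numbers, there are at most $2^k(2d)^{3\ell d}$ leaves. Each node takes time $\Oh(d\|G\|)$.
\end{proof}

Let $\mu_d(G)$ be the largest $t$ for which there are vertices $w_1,\dots,w_t$ and sets $D_1,\dots,D_t$ of size at most $d$ such that $w_j\in N[D_i]$ if and only if $i\ne j$. This number does not grow when passing to induced subgraphs. Cheng, Mock and Rossmanith~\cite{CMR26} show that, for $d\ge2$, it is bounded on a class exactly when the class excludes some co-matching and some double-ladder as semi-induced subgraphs. These classes include all semi-ladder-free classes. They also include the weakly $\gamma$-closed graphs, for which $\mu_d\le d^{\Oh(\gamma d^2)}$; see also~\cite{LS21}. The next proof uses their compression step.

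\begin{lemma}\label{lem:pd-comatching}
\PD can be solved in time $(\mu+2)^{k}\,2^{\Oh((\mu+1)(d+1))}\,n^{\Oh(1)}$, where $\mu=\mu_d(G)$.
\end{lemma}
\begin{proof}
Call $W_0\subseteq W$ a \emph{core} of $W$ if every set of at most $d$ vertices that dominates $W_0$ also dominates $W$. To compute a core, insert the vertices of $W$ into $W_0$ one at a time. After each insertion, repeatedly discard a vertex $w$ for which $W_0\setminus\{w\}$ is a core of $W_0$. When nothing can be discarded, $|W_0|\le\mu$ by the definition of $\mu$. So every test concerns at most $\mu+1$ vertices. It is carried out by trying all choices of at most $d$ of the at most $2^{\mu+1}$ traces of closed neighborhoods on $W_0$.

Now start with $U=\emptyset$ and compute a core $W_0$ of $V(G)\setminus U$. If at most $d$ vertices dominate $W_0$, return them. Otherwise every solution leaves a vertex of $W_0$ undominated. If $|U|<k$, branch on adding a vertex of $W_0\setminus F$ to $U$.
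\end{proof}

\begin{remark}
The annotated problem of~\cite{SSV25} has two further input sets $R$ and $B$. Only $R$ has to be dominated, and the dominators must come from $B$. Taking $R=B=A$ gives \PD on $G[A]$. A solution is found from the decision version by removing vertices from $B$ as long as the answer stays positive. Hence the first of the two conditions of~\cite{SSV25} alone suffices for our reductions, even on classes that are not hereditary.
\end{remark}

\section{Algorithm for Dominated Cluster Deletion}\label{sec:dcd}

\subsection{Envelopes}

\begin{definition}
An \emph{envelope} of a vertex set $C$ in a graph $H$ is a set $Y\supseteq C$ with $N_H[Y]=N_H[C]$.
\end{definition}

If $Y$ is an envelope of $C$, then $N_H(C)$ is the disjoint union of $N_H(Y)$ and $Y\setminus C$. In particular,
\begin{equation}\label{eq:split}
|N_H(C)|=|N_H(Y)|+|Y\setminus C|.
\end{equation}

\begin{lemma}\label{lem:env}
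Given a graph $H$ and $Z\subseteq V(H)$, one can compute in time $2^{\Oh(k)}\|H\|$ a family $\Yy_H(Z)$ of sets $Y$ with $Z\subseteq Y\subseteq N_H[Z]$ and $|N_H(Y)|\le k$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_{Y\in\Yy_H(Z)}2^{-|N_H(Y)|}\le1$, and in particular $|\Yy_H(Z)|\le2^k$; and
\item every set $C$ with $Z\subseteq C\subseteq N_H[Z]$ and $|N_H(C)|\le k$ has an envelope in $\Yy_H(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All neighborhoods are taken in $H$. Start with $Q=\emptyset$. If $H-Q$ has an edge $uw$ with $u\in N[Z]$ and $w\notin N[Z]$, branch on adding $u$ or $w$ to $Q$, or abandon the branch if $|Q|=k$. If there is no such edge, put $Y=N[Z]\setminus Q$. Then $N(Y)\subseteq Q$, and we output $Y$ if $N(Y)=Q$.

No vertex of $Z$ is ever added to $Q$, so $Z\subseteq Y$. An output $Y$ is produced at a leaf of depth $|N(Y)|$ in a binary tree, which gives (i).

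For (ii), note that $C\subseteq N[Z]\subseteq N[C]$. Consider an edge $uw$ as above. If $u\in C$, then $w\in N(C)$, and otherwise $u\in N(C)$. So some branch keeps $Q\subseteq N(C)$, and this branch is never abandoned. At its end, $C\subseteq Y$ and
\[
N[C]\subseteq N[Y]\subseteq Y\cup Q\subseteq N[C].
\]
Hence $N[Y]=N[C]$ and $N(Y)=Q$, so $Y$ is output.
\end{proof}

We will combine Lemmas~\ref{lem:cds}, \ref{lem:sep} and~\ref{lem:env} as follows.

\begin{lemma}\label{lem:catch}
Let $C$ be a cluster in $H$ with $|N_H(C)|\le k$, and let $X$ be a connected dominating set of $H[C]$. Suppose that $R$ contains $N_H(C)$ and avoids $X$. If $Z$ is the component of $H-R$ that contains $X$, then $\Yy_H(Z)$ contains an envelope of $C$.
\end{lemma}
\begin{proof}
The set $Z$ is connected, meets $C$ and avoids $N_H(C)$. Thus $X\subseteq Z\subseteq C\subseteq N_H[X]\subseteq N_H[Z]$, and Lemma~\ref{lem:env}(ii) applies.
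\end{proof}

\subsection{The branching algorithm}

\begin{proposition}\label{prop:dcd}
An instance $(G,F,k,d)$ of \DCD can be solved in time $(d+2)^{\Oh(k)}\|G\|\log n$, plus calls to \PD on instances $(G[A],F\cap A,k',d)$ with $k'\le k$. Every vertex of $G$ occurs in at most $(d+2)^{\Oh(k)}\log n$ calls.
\end{proposition}
\begin{proof}
Fix a linear order on $V(G)$. For each $R\in\Rr$, run the following procedure with $H=G$ and budget $j=k$.
\begin{enumerate}
\item Remove all components of $H$ that are clusters, using one call with $k'=0$ per component. If $H$ is now empty, succeed. Otherwise, fail if $j=0$, and else let $v$ be the first vertex of $H$.
\item If $v\in R\cap F$, fail. If $v\in R\setminus F$, delete $v$ and recurse on $H-v$ with budget $j-1$.
\item If $v\notin R$, let $Z$ be the component of $H-R$ containing $v$. Branch over all $Y\in\Yy_H(Z)$ with $N_H(Y)\cap F=\emptyset$. Using at most $k+1$ calls, find a \PD solution $D_Y$ for $H[Y]$ whose set $U_Y$ of undominated vertices is smallest. If it exists and $j'=j-|N_H(Y)|-|U_Y|\ge0$, delete $N_H(Y)\cup U_Y$ and recurse on $H-N_H[Y]$ with budget $j'$.
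\end{enumerate}
A successful branch deletes at most $k$ vertices, none of them in $F$. Each remaining component was either removed in Step~1 or is a component of some $G[Y]-U_Y$. In the latter case it is dominated by the vertices of $D_Y$ that it contains. So the branch yields a solution.

\emph{Running time.} In Step~3 we have $j'<j$. Otherwise $N_H(Y)=U_Y=\emptyset$, and the connected set $Y$ would have been removed in Step~1. By induction on $j$, the recursion has at most $2^j$ leaves, since $\sum_Y2^{j-|N_H(Y)|}\le2^j$ by Lemma~\ref{lem:env}(i). Each node takes time $2^{\Oh(k)}\|G\|$ and involves each vertex in $2^{\Oh(k)}$ calls. Multiplying by $|\Rr|$ gives the stated bounds.

\emph{Completeness.} Let $S$ be a solution. We first define a sequence of graphs that does not depend on $R$. Let $H_1$ be $G$ without the components that are clusters. If $H_i$ is not empty, let $v_i$ be its first vertex. If $v_i\in S$, put $T_i=\{v_i\}$. Otherwise let $C_i$ be the component of $G-S$ containing $v_i$, and put $T_i=N_{H_i}[C_i]$. Let $H_{i+1}$ be $H_i-T_i$ without the components that are clusters.

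By induction, every component of $G-S$ is contained in $H_i$ or disjoint from it. So $C_i\subseteq V(H_i)$ and $N_{H_i}(C_i)\subseteq S$. Being a cluster, $C_i$ is not a component of $H_i$. Hence every $T_i$ meets $S$, and the sequence reaches the empty graph after at most $k$ steps.

For each $C_i$, Lemma~\ref{lem:cds} gives a connected dominating set $X_i\ni v_i$ of $G[C_i]$ of size at most $3d$. Take $R\in\Rr$ that contains $S$ and avoids all $X_i$. We claim that for this $R$ the procedure reaches every $H_i$, after Step~1, with budget $j\ge|S\cap V(H_i)|$. This holds for $i=1$. If $v_i\in S$, then Step~2 leads from $H_i$ to $H_{i+1}$.

Otherwise $v_i\notin R$, and by Lemma~\ref{lem:catch}, Step~3 considers an envelope $Y$ of $C_i$ in $H_i$. Both $N_{H_i}(Y)$ and $Y\setminus C_i$ lie in $S$ and so avoid $F$. A smallest dominating set of $C_i$ leaves only vertices of $Y\setminus C_i$ undominated in $Y$, so $|U_Y|\le|Y\setminus C_i|$. By~\eqref{eq:split}, the budget drops by at most $|N_{H_i}(C_i)|=|S\cap T_i|$. Since $N_{H_i}[Y]=T_i$, the procedure reaches $H_{i+1}$ with sufficient budget.
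\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dcd}]
The graphs queried in Proposition~\ref{prop:dcd} have total size $(d+2)^{\Oh(k)}\|G\|\log n$. Answer the calls by exhaustive search, by Lemma~\ref{lem:pd-ladder}, or by the linear-time algorithm for $d=1$.
\end{proof}

\section{Algorithm for Elimination Distance to Dominated Clusters}\label{sec:eddc}

The goal of this section is the following reduction.

\begin{proposition}\label{prop:eddc}
An instance $(G,F,k,d)$ of \EDDC can be solved in time $2^{\Oh(k^2)}(d+2)^{\Oh(k)}n^{\Oh(1)}$, plus $(d+2)^{\Oh(k)}n\log n$ calls to \DCD on instances $(G[A],F\cap A,k',d)$ with $k'\le k$.
\end{proposition}

Components can be treated separately, so we assume that $G$ is connected.

\subsection{Layouts}

The words over $\mathbb N$ of length at most $k$ form a rooted tree $\mathbb T$ under the prefix order. Its \emph{leaves} are the words of length $k$. Put $\capa(\tau)=d$ if $\tau$ is a leaf, and $\capa(\tau)=1$ otherwise.

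\begin{definition}
A \emph{layout} of a vertex set $A$ is a pair $(\lambda,M)$, where $\lambda\colon A\to\mathbb T$ assigns \emph{labels} and $M\subseteq A$ is the set of \emph{marked} vertices. A vertex $u$ \emph{serves} $v$ if $u$ is a marked neighbor of $v$ with the same label. A layout of $V(G)$ is \emph{legal} if
\begin{enumerate}[label=(L\arabic*)]
\item adjacent vertices have comparable labels;
\item every vertex whose label is not a leaf is marked and lies outside $F$;
\item every unmarked vertex is served by some vertex; and
\item for every word $\tau$, at most $\capa(\tau)$ marked vertices have label $\tau$.
\end{enumerate}
A \emph{leaf class} is a non-empty set $\lambda^{-1}(\tau)$ for a leaf $\tau$.
\end{definition}

Given a legal layout, let $V_\tau$ be the set of vertices whose label has $\tau$ as a prefix. By (L1), the labels in $N(V_\tau)$ are proper prefixes of $\tau$. By (L2) and (L4) they are distinct, so $|N(V_\tau)|\le k$.

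\begin{lemma}\label{lem:layout}
If $G$ has elimination distance at most $k$, then it has a legal layout in which every leaf class is a cluster. Conversely, every legal layout yields a solution in polynomial time.
\end{lemma}
\begin{proof}
Follow the elimination, starting with $G$ and the empty word. Suppose that the current component $C$ has the word $\tau$. If $C$ is a cluster, label it by one leaf extending $\tau$ and mark a dominating set of size at most $d$. Otherwise label and mark the eliminated vertex $v$ with $\tau$, and give distinct children of $\tau$ to the components of $G[C]-v$. The result is as required.

Conversely, we show that $G[V_\tau]$ has elimination distance at most $k-|\tau|$, going from the leaves to the root. If $\tau$ is a leaf, then $V_\tau$ is dominated by at most $d$ of its own vertices, so its components are clusters. Otherwise at most one vertex has label $\tau$, and it is not in $F$. Without it, $V_\tau$ splits into the pairwise non-adjacent sets $V_{\tau a}$ for $a\in\mathbb N$, to which induction applies.
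\end{proof}

\begin{lemma}\label{lem:bag}
Let $\beta$ be $(k,k)$-unbreakable in $G$ with $|\beta|>3k$. Then every legal layout has a leaf class $K$ with $|\beta\setminus K|\le k$.
\end{lemma}
\begin{proof}
Let $\tau$ be a longest word with $|\beta\setminus V_\tau|\le k$; the empty word has this property. Suppose that $\tau$ is not a leaf. Let $A$ be the set of vertices whose label is a prefix of $\tau$, so $|A|\le k$. The graph $G-A$ splits into pairwise non-adjacent parts, namely $V(G)\setminus(V_\tau\cup A)$ and the sets $V_{\tau a}$. For every union $J$ of parts, $(J\cup A,V(G)\setminus J)$ is a separation of order at most $k$.

The first part contains at most $k$ vertices of $\beta$. So does each $V_{\tau a}$, by unbreakability, because $|\beta\setminus V_{\tau a}|>k$. Since $|\beta\setminus A|>2k$, some union $J$ of parts has $k<|J\cap\beta|\le2k$. Then also $|\beta\setminus J|>k$, which contradicts unbreakability.
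\end{proof}

\subsection{A short list of clusters}

We build a list $\Ll$ as follows. Go through all $R\in\Rr$, all components $Z$ of $G-R$, and all $Y\in\Yy_G(Z)$. Using at most $k+1$ calls, find a smallest solution $S_Y$ of \DCD on $G[Y]$, if there is one of size at most $k$. For every component $K$ of $G[Y]-S_Y$, add to $\Ll$ the pair $(K,D)$, where $D$ is the dominating set returned for $K$. This makes $(d+2)^{\Oh(k)}n\log n$ calls, and $|\Ll|\le(d+2)^{\Oh(k)}n^{\Oh(1)}$.

A legal layout $(\lambda,M)$ is \emph{listed} if $(K,M\cap K)\in\Ll$ for every leaf class $K$.

\begin{lemma}\label{lem:listed}
If $G$ has elimination distance at most $k$, then it has a listed layout.
\end{lemma}
\begin{proof}
Take a legal layout whose leaf classes are clusters. Let $C$ be a leaf class with label $\tau$. By Lemmas~\ref{lem:cds}, \ref{lem:sep} and~\ref{lem:catch}, some envelope $Y_C$ of $C$ is considered in the construction of $\Ll$. The set $Y_C\setminus C\subseteq N(C)$ avoids $F$ and is a solution of \DCD on $G[Y_C]$ of size at most $k$. So $S_{Y_C}$ exists, and $|S_{Y_C}|\le|Y_C\setminus C|$.

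Let $C'$ be another leaf class. We claim that $Y_C\cap N[Y_{C'}]=\emptyset$. A vertex $u$ of this intersection lies in $N[C']$, so $N[u]$ meets $C'$. But $N[u]\subseteq N[Y_C]=N[C]$, and $N[C]$ is disjoint from $C'$ by (L1). This proves the claim.

We now change the layout inside each $Y=Y_C$. The vertices of $S_Y$ are marked and receive distinct labels among those previously used on $Y\setminus C$. Each component $K$ of $G[Y]-S_Y$ receives its own previously unused leaf with the same parent as $\tau$. In $K$ we mark exactly the set $D$ that was added to $\Ll$ with it.

By the claim, these changes concern disjoint sets and do not affect any $N(Y)$. All labels in $S_Y\cup N(Y)$ are proper prefixes of $\tau$. They are therefore comparable with each other and with the new leaves used in $Y$, so (L1) is preserved. Conditions (L2)--(L4) hold by construction. All old leaf classes have been replaced, so the layout is listed.
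\end{proof}

\subsection{Dynamic programming on the unbreakable tree decomposition}

Fix a tree decomposition given by Theorem~\ref{thm:decomp}. For a labeling $\lambda$, let $P(\lambda)$ consist of the empty word and all prefixes of its labels.

\begin{definition}
A \emph{state} at a node $x$ is a tuple $(\lambda,M,W,b)$, where $(\lambda,M)$ is a layout of $\adh(x)$, $W\subseteq\adh(x)$, and $b\colon P(\lambda)\to\mathbb N$ satisfies $0\le b\le\capa$. It is \emph{realizable} if $(\lambda,M)$ extends to a layout of $\cone(x)$ such that
\begin{enumerate}[label=(R\arabic*)]
\item (L1) holds for all edges with an end in $\cmp(x)$, and (L2) and (L3) hold for all vertices of $\cmp(x)$;
\item every vertex of $W$ is served by a vertex of $\cmp(x)$; and
\item the number of marked vertices of $\cmp(x)$ with label $\tau$ is at most $b(\tau)$ if $\tau\in P(\lambda)$, and at most $\capa(\tau)$ otherwise.
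\end{enumerate}
A legal layout of $G$ \emph{induces} the following state at $x$. The pair $(\lambda,M)$ is its restriction to $\adh(x)$, the set $W$ consists of the vertices of $\adh(x)$ served by a vertex of $\cmp(x)$, and $b(\tau)$ is the number of marked vertices of $\cmp(x)$ with label $\tau$.
\end{definition}

Automorphisms of the rooted tree $\mathbb T$ preserve legality, leaf classes and realizability. We store layouts and states only up to automorphism. A canonical form is obtained by renumbering the children of each word in order of first appearance.

Up to automorphism, a set of $t$ vertices has at most $(2t(k+1)^2)^t$ layouts. Indeed, once the labels of the earlier vertices are fixed, the next label is determined by its length, an earlier label with which it shares a longest common prefix, and the length of that prefix. If $\lambda$ uses at most $t$ labels, then $P(\lambda)$ has at most $tk+1$ words and at most $t$ leaves. So there are at most $2^{tk+1}(d+1)^t$ functions $b$. In particular, each node has $2^{\Oh(k^2)}(d+2)^{\Oh(k)}$ states.

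\begin{lemma}\label{lem:dp}
In time $2^{\Oh(k^2)}(d+2)^{\Oh(k)}n^{\Oh(1)}$ one can compute a set $\Tt_x$ of states for every node $x$ such that
\begin{enumerate}[label=(\alph*)]
\item every state in $\Tt_x$ is realizable, and a realization is stored with it; and
\item $\Tt_x$ contains the state induced by each listed layout.
\end{enumerate}
\end{lemma}
\begin{proof}
We work bottom-up. Let $\beta=\bag(x)$, and assume that the tables of the children of $x$ are known.

\medskip\noindent\emph{Step 1: the bag.} Go through all pairs $(K,D)\in\Ll\cup\{(\emptyset,\emptyset)\}$ with $|\beta\setminus K|\le3k$. For each, go through all layouts $(\lambda,M)$ of $\beta$, up to automorphism, in which all vertices of $K\cap\beta$ have the same leaf as their label and $M\cap K=D\cap\beta$. Such a layout is determined by its restriction to at most $3k+1$ vertices, so there are $2^{\Oh(k\log(k+1))}$ of them. Keep those that satisfy (L1) and (L2) in $G[\beta]$, and put $P=P(\lambda)$.

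\medskip\noindent\emph{Step 2: the children.} Call a state $(\lambda_y,M_y,W_y,b_y)$ at a child $y$ \emph{admissible} if
\begin{itemize}
\item it belongs to $\Tt_y$, up to automorphism;
\item $(\lambda_y,M_y)$ is the restriction of $(\lambda,M)$ to $\adh(y)$; and
\item $W_y\cap K$ is the set of vertices of $K\cap\adh(y)$ that have a neighbor in $D\cap\cmp(y)$.
\end{itemize}
Extend each $b_y$ by zeros to $P$. We compute all pairs $(W,b)=(\bigcup_yW_y,\sum_yb_y)$ with $b\le\capa$ that arise from choosing one admissible state for each child. To do so, process the children one by one, keeping the set of pairs obtained so far and one choice of states for each pair.

At any moment, $W\cap K$ is the same for all pairs, by the third condition. The rest of $W$ lies in $\beta\setminus K$, and $\lambda$ uses at most $3k+1$ labels. So there are never more than $2^{\Oh(k^2)}(d+2)^{\Oh(k)}$ pairs.

\medskip\noindent\emph{Step 3: the margin.} For each final pair $(W,b)$ and each $\tau\in P$, let $b'(\tau)$ be $b(\tau)$ plus the number of marked vertices of $\mrg(x)$ with label $\tau$. Discard the pair unless $b'\le\capa$ and every unmarked vertex of $\mrg(x)$ lies in $W$ or is served by a vertex of $\beta$. Let $(\lambda_x,M_x)$ be the restriction of $(\lambda,M)$ to $\adh(x)$. Let $W_x$ consist of the vertices of $\adh(x)$ that lie in $W$ or are served by a vertex of $\mrg(x)$. Add to $\Tt_x$ all states $(\lambda_x,M_x,W_x,b_x)$ with $b'\le b_x\le\capa$ on $P(\lambda_x)$.

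\medskip
The bounds above and the size of $\Ll$ give the stated running time.

\medskip\noindent\emph{Proof of (a).} Take realizations of the states chosen for the children, and treat them in turn. For a child $y$, the used words outside $P(\lambda_y)$ lie in finitely many subtrees of $\mathbb T$ attached to $P(\lambda_y)$. Every inner word has infinitely many children. So an automorphism that fixes $P(\lambda_y)$ pointwise moves these subtrees away from $P$ and from all words used for earlier children. After applying it, we still have a realization of the same state.

These realizations, together with $(\lambda,M)$, form a layout of $\cone(x)$. An edge with an end in $\cmp(x)$ either has an end in some $\cmp(y)$ or lies inside $\beta$. Hence (R1) follows from (R1) at the children, (R2) at the children, and the tests in Steps~1 and~3. Condition (R2) follows from the definition of $W_x$.

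For (R3), a word $\tau\in P$ is used in $\cmp(y)$ only if $\tau\in P(\lambda_y)$. So at most $b'(\tau)$ marked vertices of $\cmp(x)$ have label $\tau$. A word outside $P$ is used for at most one child, where its capacity is respected.

\medskip\noindent\emph{Proof of (b).} Fix a listed layout $(\lambda^*,M^*)$. If $|\beta|\le3k$, take $K=D=\emptyset$. Otherwise take the leaf class $K$ from Lemma~\ref{lem:bag} and $D=M^*\cap K$, so that $(K,D)\in\Ll$. After applying an automorphism, we may assume that Step~1 considers this pair together with the restriction of $(\lambda^*,M^*)$ to $\beta$.

By induction, the states induced at the children belong to their tables. They are admissible, because a vertex of $K$ is served exactly by its neighbors in $D$. Let $(W,b)$ be the pair that they produce. Then $b'(\tau)$ is at most the number of marked vertices of $\cmp(x)$ with label $\tau$, so $b\le b'\le\capa$.

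A vertex of $\beta$ that is served from some $\cmp(y)$ lies in $\adh(y)$. Thus $W$ is exactly the set of vertices of $\beta$ that are served from $\cone(x)\setminus\beta$. All neighbors of $\mrg(x)$ lie in $\cone(x)$, so the pair passes the test in Step~3. Moreover, $W_x$ is the set of vertices of $\adh(x)$ served from $\cmp(x)$. Hence the induced state is among those added to $\Tt_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eddc}]
Compute $\Ll$ and the tables of Lemma~\ref{lem:dp}. If $G$ has elimination distance at most $k$, then the table of the root is non-empty by Lemmas~\ref{lem:listed} and~\ref{lem:dp}(b). Conversely, a realization of any state at the root is a legal layout of $G$, and Lemma~\ref{lem:layout} turns it into a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eddc}]
We may assume $d\le n$. By Propositions~\ref{prop:dcd} and~\ref{prop:eddc}, the problem is solved with $2^{\Oh(k^2)}(d+2)^{\Oh(k)}n^{\Oh(1)}$ steps and calls to \PD. Since $k\log(d+2)\le k^2+\log^2(d+2)$, this number is $2^{\Oh(k^2)}\,2^{\Oh(\log^2(d+2))}\,n^{\Oh(1)}$. Exhaustive search answers a call in time $(n^d/d!)\,n^{\Oh(1)}$, and $2^{\Oh(\log^2(d+2))}=\Oh(d!)$. This gives the first bound. The second follows from Lemma~\ref{lem:pd-ladder} and $2^{\Oh(\log^2(d+2))}=2^{\Oh(d+1)}$.
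\end{proof}

Answering the calls by Lemma~\ref{lem:pd-comatching} instead gives the following.

\begin{corollary}\label{cor:comatching}
\DCD and \EDDC are fixed-parameter tractable with parameter $k+d+\mu_d(G)$. In particular, they are fixed-parameter tractable with parameter $k+d+\gamma$ on weakly $\gamma$-closed graphs.
\end{corollary}

\section{Hardness Results}\label{sec:hard}

\noindent\textbf{Partial domination is necessary}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Propositions~\ref{prop:dcd} and~\ref{prop:eddc} create no new forbidden vertices. They prove (a), both with and without forbidden vertices. For (b), it remains to solve \PD on an instance $(H,F,k,d)$ using an algorithm for \EDDC with forbidden vertices.

Suppose that $H$ is disconnected. Reject if it has more than $k+d$ components. Otherwise solve each component for all $k'\le k$ and $d'\le d$, and combine the answers by dynamic programming over the two budgets.

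Suppose that $H$ is connected and non-empty. A positive instance has a dominating set of size at most $k+d$. So the greedy algorithm either lets us reject or finds a dominating set of size at most $(k+d)(1+\ln n)$. Lemma~\ref{lem:cds} turns it into a connected dominating set $Z$ at most three times as large. We treat two kinds of solutions separately.
\begin{itemize}
\item \emph{Solutions that leave some $z\in Z\setminus F$ undominated.} Such a solution also solves the instance on $H-z$ with budget $k-1$. Conversely, every solution of that instance solves the given one. If $k\ge1$, we recurse for every such $z$.
\item \emph{Solutions that dominate $Z$.} Deleting vertices outside $Z$ never disconnects $H$. Therefore $(H,F\cup Z,k,d)$ is a positive instance of \EDDC exactly when deleting at most $k$ vertices outside $F\cup Z$ leaves a cluster. This holds exactly when a solution of the second kind exists, and the dominating set of the cluster is one. So one call handles this case.
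\end{itemize}
The recursion has $((k+d+2)\log n)^{\Oh(k)}$ nodes, and $(\log n)^{\Oh(k)}\le(k+1)^{\Oh(k)}n$. This proves (b).

For (c), let $F=\emptyset$ and replace the call above by a plain call on the graph $H'\in\Cc$ in which every vertex of $Z$ is replaced by $k+1$ true twins. A solution that dominates $Z$ makes $H'$ a positive instance. Conversely, $H'$ stays connected after any $k$ deletions. So a positive answer provides at most $d$ vertices that dominate all but at most $k$ vertices of $H'$. Their originals solve the instance on $H$.
\end{proof}

\medskip\noindent\textbf{No subexponential algorithm for fixed $d$}

\smallskip\noindent
We reduce a $\mathsf{W}[1]$-hard problem so that $k$ grows only logarithmically with the instance size. Kundu et al.~\cite{KPS26} prove lower bounds of the same form for other problems, such as \textsc{Connected Vertex Cover}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
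In \textsc{Multicolored Clique} we are given a graph on $N$ vertices, partitioned into non-empty classes $V_1,\dots,V_h$ with $h\ge2$. We look for a clique with one vertex in each class. This is $\mathsf{W}[1]$-hard with parameter $h$~\cite{CFK15}. Give the vertices distinct binary codes of length $r=\lceil\log_2N\rceil+1\ge2$, and put $k=2rh(h-1)$.

\emph{Construction.} There is a \emph{site} for each index $i$ and for each pair $\{i,j\}$. The \emph{options} of site $i$ are the vertices of $V_i$. The options of site $\{i,j\}$ are the edges between $V_i$ and $V_j$. For every ordered pair $(i,j)$ with $i\ne j$, every $t\in\{1,\dots,r\}$ and every $\sigma\in\{0,1\}$, create an edge $p^{ij}_{t,\sigma}q^{ij}_{t,\sigma}$, called a \emph{link}. Its first end is a \emph{port} of site $i$, and its second end is a port of site $\{i,j\}$. The $k$ links are pairwise disjoint.

For every site $\alpha$, create a clique $K_\alpha$. It consists of the options of $\alpha$, of $k+1$ \emph{anchors}, and of $k+1$ \emph{guards} for each port of $\alpha$. Add the following edges and vertices.
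\begin{itemize}
\item Each guard is adjacent to its port.
\item An option $v$ of site $i$ is adjacent to $p^{ij}_{t,\sigma}$ if bit $t$ of $v$ equals $\sigma$.
\item An option $e$ of site $\{i,j\}$ is adjacent to $q^{ij}_{t,\sigma}$ if bit $t$ of the end of $e$ in $V_i$ differs from $\sigma$.
\item Each site has $d-1$ \emph{tails}. A tail is a new clique on $2(k+1)$ vertices, half of which are adjacent to all anchors of the site.
\end{itemize}
The resulting graph $G$ has size $N^{\Oh(1)}$.

\emph{From a clique to a solution.} A multicolored clique selects one option at every site. Exactly one end of each link is adjacent to the selected option of its site. Delete the other end. Each component then belongs to one site, and it is dominated by the selected option and one vertex from each tail.

\emph{From a solution to a clique.} Let $S$ be a solution. As $|S|\le k$, all undeleted vertices of a site $\alpha$, including its ports and tails, lie in one component $C_\alpha$ of $G-S$. A dominating set of $C_\alpha$ needs a vertex in every tail of $\alpha$, to dominate the half that is not adjacent to the anchors. To dominate an undeleted guard, it also needs a vertex $u_\alpha$ in $K_\alpha$ or among the ports of $\alpha$. These are already $d$ vertices of site $\alpha$, so the components $C_\alpha$ are distinct. Hence $S$ meets every link. It therefore consists of exactly one end of each link.

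Now $u_\alpha$ must dominate all guards of $\alpha$, so it is not a port. It must also dominate all undeleted ports of $\alpha$. Thus each of the $2r$ links for $(i,j)$ has an end adjacent to $u_i$ or to $u_{\{i,j\}}$. An option is adjacent to exactly $r$ of these links, and a guard or anchor to at most one. So $u_i$ and $u_{\{i,j\}}$ are options, and they are adjacent to complementary sets of links. This means that $u_i$ is the end of $u_{\{i,j\}}$ in $V_i$. Hence $u_1,\dots,u_h$ form a clique.

\emph{Running time.} If $s(r)\ge2h^2$, then $k/s(k)\le r$, and the assumed algorithm decides the instance in time $N^{\Oh(1)}$. Otherwise $r$, and hence $N$, is bounded by a computable function of $h$, and we use exhaustive search. So \textsc{Multicolored Clique} is fixed-parameter tractable.
\end{proof}

\section{Conclusion}

We reduced \DCD and \EDDC to \PD on induced subgraphs, with overheads $(d+2)^{\Oh(k)}$ and $2^{\Oh(k^2)}(d+2)^{\Oh(k)}$. For the deletion problem with fixed $d\ge1$, this settles the dependence on $k$ up to the base of the exponential, unless $\mathsf{FPT}=\mathsf{W}[1]$. With forbidden vertices, it shows that the three problems are tractable on the same hereditary classes.

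Three questions remain open. First, our converse reduction needs forbidden vertices or true twins. We do not know whether the plain problems are equivalent on all hereditary classes, or whether tractability of \textsc{Dominating Set} alone already suffices. Second, we do not know whether the base in Theorem~\ref{thm:dcd} can be made independent of $d$. Third, we have no lower bound matching Theorem~\ref{thm:eddc}. Replacing its factor $2^{\Oh(k^2)}$ by $2^{o(k^2)}$ would in particular give a faster algorithm for \textsc{Treedepth}.

\begin{thebibliography}{99}
\small
\bibitem{AKL22} A.~Agrawal, L.~Kanesh, D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, S.~Saurabh, M.~Zehavi. Deleting, eliminating and decomposing to hereditary classes are all FPT-equivalent. SODA 2022.
\bibitem{BFG24} M.~Bentert, M.~R. Fellows, P.~A. Golovach, F.~A. Rosamond, S.~Saurabh. Breaking a graph into connected components with small dominating sets. MFCS 2024.
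\bibitem{BG17} N.~H. Bshouty, A.~Gabizon. Almost optimal cover-free families. CIAC 2017.
\bibitem{BD16} J.~Bulian, A.~Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. \emph{Algorithmica} 75, 2016.
\bibitem{CCC06} L.~Cai, S.~M. Chan, S.~O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. IWPEC 2006.
\bibitem{CMR26} C.~Cheng, D.~Mock, P.~Rossmanith. On the impact of stability and the Helly property on the Dominating Set problem. arXiv:2607.17931, 2026.
\bibitem{CCH16} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, M.~Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{CFK15} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{CKL21} M.~Cygan, P.~Komosa, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh, M.~Wahlstr\"om. Randomized contractions meet lean decompositions. \emph{ACM Trans. Algorithms} 17, 2021. arXiv:1810.06864.
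\bibitem{DM82} P.~Duchet, H.~Meyniel. On Hadwiger's number and the stability number. \emph{Ann. Discrete Math.} 13, 1982.
\bibitem{FPST19} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, S.~Toru\'nczyk. Progressive algorithms for domination and independence. STACS 2019. arXiv:1811.06799.
\bibitem{FKS84} M.~L. Fredman, J.~Koml\'os, E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31, 1984.
\bibitem{GHLM20} P.~A. Golovach, P.~Heggernes, P.~T. Lima, P.~Montealegre. Finding connected secluded subgraphs. \emph{J. Comput. Syst. Sci.} 113, 2020.
\bibitem{Gui23} S.~Guillemot. Parameterized covering in semi-ladder-free hypergraphs. arXiv preprint, 2023.
\bibitem{GHN04} J.~Guo, F.~H\"uffner, R.~Niedermeier. A structural view on parameterizing problems: distance from triviality. IWPEC 2004.
\bibitem{JKW25} B.~M.~P. Jansen, J.~J.~H. de~Kroon, M.~W{\l}odarczyk. Single-exponential FPT algorithms for enumerating secluded $\mathcal F$-free subgraphs and deleting to scattered graph classes. \emph{J. Comput. Syst. Sci.}, 2025.
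\bibitem{Kuhn26} K.~K\"uhn. Treedepth is NP-hard on planar graphs of maximum degree 3. arXiv:2610.42033, 2026.
\bibitem{KPS26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{LS21} D.~Lokshtanov, V.~Surianarayanan. Dominating set in weakly closed graphs is fixed parameter tractable. FSTTCS 2021.
\bibitem{NSS95} M.~Naor, L.~J. Schulman, A.~Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
\bibitem{RRSS14} F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, S.~Sikdar. A faster parameterized algorithm for treedepth. ICALP 2014.
\bibitem{SSV25} N.~Schirrmacher, S.~Siebertz, A.~Vigny. Elimination distance to dominated clusters. MFCS 2025. arXiv:2504.21675.
\end{thebibliography}

\end{document}
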